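\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,bbm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}{Setting}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title{An Elementary Proof of the Validity of Conformal Prediction Under Random Walk Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a theorem of Lunde, which states that weighted conformal prediction has asymptotically correct coverage when its data are collected by a random walk on a graph drawn from a sparse graphon. The original proof passes through the spectrum of the random graph, the mixing rate of the walk, and empirical process theory for dependent data. We give a short proof whose ingredients are Bernstein's inequality, a geometric series, and the orthogonality of martingale differences. The argument also weakens the hypotheses. The length of the walk need only tend to infinity, rather than grow faster than $\log n$, and the average degree need only be $\omega(\log n)$, rather than $\omega(\log^{3/2} n)$.
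\end{abstract}

\section{Introduction}
A large network is often observed by crawling it, that is, by moving repeatedly from a node to one of its neighbors. The resulting observations are dependent, and nodes of high degree are over-represented among them. Both features conflict with exchangeability, on which the usual guarantee for conformal prediction rests \citep{vovk}.

For representative samples of nodes, \citet{llz} proved that conformal prediction is valid in network-assisted regression. \citet{lunde} then treated non-uniform sampling. For ego and snowball samples, that paper obtains finite-sample guarantees by a brief symmetry argument. Its most demanding result, Theorem 4.1, concerns random walks and is the subject of the present paper. It shows that a version of weighted conformal prediction \citep{tibshirani}, with weights inversely proportional to degree, satisfies
\begin{align*}
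P\bigl(Y' \in \widetilde{C}_m(X')\bigr) = 1-\alpha+o(1)
\end{align*}
for a random member $(Y',X')$ of the population, wherever the walk starts.

The proof in \citep{lunde} first shows that the walk mixes rapidly. This uses a spectral norm bound for random matrices, convergence of the spectra of kernel matrices, and the Krein--Rutman theorem. The walk is then replaced by a stationary one, and a uniform law of large numbers for $\beta$-mixing sequences is applied to a VC-subgraph class. Mixing conditions are also the usual route to conformal guarantees for other dependent data; see \citet{oliveira}, \citet{zheng}, and \citet{barber}.

In this paper, we show that mixing of the walk is not needed. The prediction set is defined by a monotone function, so its coverage is determined by the averages of a few non-random functions along the walk. For any one such function, a step of the walk from any node acts almost like a step of the Markov chain defined by the graphon. That chain has a transition density bounded below, so a geometric series solves its Poisson equation. The solution turns the average along the walk into a telescoping sum plus a martingale.

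The tools are classical. Martingale decompositions based on the Poisson equation are standard for Markov chains; see, for example, \citet{glynn}. Applying the solution for a limiting process to an approximating chain is an idea we take from \citet{mst} and \citet{johndrow}. The latter assume that the two kernels are close in total variation, which fails here; closeness on a single function is enough. The graphon chain appears as a model of respondent-driven sampling in \citet{athreya} and \citet{tran}, and \citet{zhang} analyze such sampling in block models through the transitions between blocks. As in \citep{lunde}, we compare the fitted score with a limiting score, following \citet{chernozhukov}. Our contribution is to combine these ideas into a proof that avoids the spectrum of the graph altogether.

Section \ref{sec:setup} describes the model and the prediction set. Section \ref{sec:main} states the theorem and outlines the argument, and Section \ref{sec:discussion} discusses its scope. The complete proof is in Appendix \ref{app:main}. Appendix \ref{app:mixing}, on which nothing else depends, gives a short proof of the mixing theorem of \citep{lunde}.

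\section{Problem Setup and Notation}
\label{sec:setup}
\subsection{Sparse Graphon Model}
The population consists of $n$ nodes. Node $i$ has a response $Y_i \in \mathbb{R}$, covariates $X_i \in \mathbb{R}^d$, and a latent position $\xi_i$. We work in Setting 1 of \citep{lunde}.

\begin{setting}
\label{setting}
The triplets $Z_i = (Y_i,X_i,\xi_i)$ are i.i.d.\ with law $\mu$, and $\xi_i$ is uniform on $[0,1]$. The adjacency matrix $A$ has zero diagonal and
\begin{align*}
A_{ij} = A_{ji} = \one\bigl(\eta_{ij} \leq \rho_n w(\xi_i,\xi_j) \wedge 1\bigr), \qquad i<j.
\end{align*}
The $\eta_{ij}$ are i.i.d.\ uniform on $[0,1]$ and independent of the triplets. The graphon $w$ is symmetric and non-negative, with $\iint w = 1$.
\end{setting}

We write $D_i = \sum_j A_{ij}$ for the degrees and $|E|$ for the number of edges. All limits are taken as $n \to \infty$.

\subsection{Weighted Split Conformal Prediction}
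Define the transition probabilities and weights
\begin{align*}
Q(i,j) = \frac{A_{ij}}{D_i}, \qquad \nu(i) = \frac{2|E|}{nD_i}.
\end{align*}
At an isolated node we set $Q(i,i)=1$ and $\nu(i)=0$; with probability tending to one there will be no such node. The initial node $\X_0$ may depend in any way on the data, the graph, and external randomness. Given $Z_1,\ldots,Z_n$, $A$ and $\X_0$, the walk $(\X_k)_{k \geq 0}$ is a Markov chain with transition matrix $Q$. Write $(\tilde Y_k,\tilde X_k) = (Y_{\X_k},X_{\X_k})$.

A non-conformity score $s(y,x;\widetilde{\mathcal{D}}_1)$ is fitted on $\widetilde{\mathcal{D}}_1 = (\tilde Y_k,\tilde X_k)_{0 \leq k \leq m}$. The next $m$ steps supply the calibration scores $\tilde S_i = s(\tilde Y_{m+i},\tilde X_{m+i};\widetilde{\mathcal{D}}_1)$. For $\alpha \in (0,1)$, the prediction set is
\begin{align}
\label{eq:set}
\widetilde{C}_m(x) = \bigl\{ y \in \mathbb{R} \ \big| \ \widehat F\bigl(s(y,x;\widetilde{\mathcal{D}}_1)\bigr) \leq 1-\alpha \bigr\},
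\end{align}
where
\begin{align*}
\widehat F(t) = \frac1m \sum_{i=1}^m \nu(\X_{m+i}) \, \one(\tilde S_i \leq t).
\end{align*}
The test point $(Y',X')$ is any random pair with the same law as $(Y_1,X_1)$. This covers both a fresh draw and a uniformly chosen node. Its score is $\tilde S' = s(Y',X';\widetilde{\mathcal{D}}_1)$.

\section{Asymptotic Validity Without Mixing}
\label{sec:main}
Our main result is the following.

\begin{theorem}[Validity Under Random Walk Sampling]
\label{thm:main}
In Setting \ref{setting}, let $0 < c \leq w \leq C < \infty$ almost everywhere, $\rho_n = \omega(\log n/n)$, and $m \to \infty$. Assume that there is a non-random function $s_*$ with the following properties.
\begin{itemize}
\item[(A1)] (Score Consistency) Put $S_i^* = s_*(\tilde Y_{m+i},\tilde X_{m+i})$. For every $\epsilon>0$,
\begin{align*}
\frac1m\sum_{i=1}^m P\bigl(|\tilde S_i - S_i^*|>\epsilon\bigr) \to 0, \qquad P\bigl(|\tilde S' - s_*(Y',X')|>\epsilon\bigr) \to 0.
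\end{align*}
\item[(A2)] (Score Continuity) The distribution function $F$ of $s_*(Y_1,X_1)$ is continuous.
\end{itemize}
Then, for any choice of the initial node, the set (\ref{eq:set}) satisfies
\begin{align*}
P\bigl(Y' \in \widetilde{C}_m(X')\bigr) = 1-\alpha+o(1).
\end{align*}
\end{theorem}

This contains Theorem 4.1 of \citep{lunde}, which reaches the same conclusion when $\rho_n = \omega(\log^{3/2} n/n)$, $m = \omega(\log n)$, and $F$ has a bounded density. Condition (A1) is the one used there, with the shift of the calibration indices by $m$ written out.

The main step is a law of large numbers for $\nu(\X_k)f(Z_{\X_k})$, where $f$ is a bounded non-random function. Regard $w$ as a function of two triplets through their latent coordinates, write $\mu g = \int g \, d\mu$, and let
\begin{align*}
\D(z) = \int w(z,z') \, \mu(dz'), \qquad Tg(z) = \frac{1}{\D(z)}\int w(z,z') g(z') \, \mu(dz').
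\end{align*}
Thus $T$ is the transition operator of the graphon chain, and $\mu\D = 1$. We construct a bounded function $h$ with $f/\D - \mu f = h - Th$. Because $h$ is not random, a scalar concentration inequality transfers this identity to the graph:
\begin{align*}
\nu(i) f(Z_i) - \mu f = h(Z_i) - \sum_j Q(i,j)h(Z_j) + o_P(1),
\end{align*}
uniformly over the nodes $i$. Summed along the walk, the terms involving $h$ telescope up to a martingale. The uniformity in $i$ is the reason that neither the starting point nor repeated visits need any attention.

Although we make no use of it, the mixing bound in Theorem 4.2 of \citep{lunde} is of interest in itself. It too holds under the weaker sparsity condition, by a standard conductance argument.

\begin{theorem}[Mixing Rate]
\label{thm:mixing}
In Setting \ref{setting}, let $0 < c \leq w \leq C < \infty$ almost everywhere and $\rho_n = \omega(\log n/n)$, and put $\pi(i) = D_i/(2|E|)$. There are $K<\infty$ and $\gamma \in (0,1)$, depending only on $c$ and $C$, such that with probability tending to one,
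\begin{align*}
\max_{1 \leq i \leq n} \|Q^t(i,\cdot) - \pi\|_{TV} \leq K\sqrt{n}\,\gamma^t \qquad \text{for all } t \geq 1.
\end{align*}
\end{theorem}

\section{Discussion}
\label{sec:discussion}
Theorem \ref{thm:main} applies to walks that are far from stationarity. If $n\rho_n = \log^2 n$ and $m = \lceil \log\log n\rceil$, then with high probability only $n^{o(1)}$ nodes lie within $2m$ steps of the initial node. Given the graph and that node, the law of $\X_{2m}$ is therefore at total variation distance $1-o_P(1)$ from $\pi$. Under (A1) and (A2), the coverage still tends to $1-\alpha$. What matters is that every neighborhood looks typical for the functions being averaged. This relies on the bounds on $w$, and so, like the original theorem, our result does not cover networks with heavy-tailed degrees.

\appendix
\section{Proof of Theorem \ref{thm:main}}
\label{app:main}
Throughout, the hypotheses of Theorem \ref{thm:main} are in force, functions of a triplet are measurable and non-random, and $\|\cdot\|$ is the supremum norm. We use Bernstein's inequality \citep[Chapter 2]{blm}: a sum of independent centered variables, each bounded by $b$ in absolute value and with total variance at most $v$, exceeds $u$ in absolute value with probability at most $2\exp\{-u^2/(2v+2bu/3)\}$.

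We may assume that $c \leq w \leq C$ everywhere, by changing $w$ on a null set. We may also assume that $\rho_n w \leq 1$. Indeed, $p = \rho_n w \wedge 1$ satisfies $\sup p \leq (C/c)\inf p$ and $\bar\rho_n := \iint p \geq c\rho_n \wedge 1$. Replacing $(\rho_n,w,c,C)$ by $(\bar\rho_n,\, p/\bar\rho_n,\, c/C,\, C/c)$ therefore preserves both the graph and the hypotheses. The new graphon may depend on $n$. This is harmless, since the error bounds below involve $w$ only through $c$ and $C$, and other functions only through their supremum norms. Note that now $c \leq \D \leq C$.

\begin{lemma}[Neighborhood Averages]
\label{lem:local}
For every bounded $g$,
\begin{align*}
\max_i \Bigl|\sum_j Q(i,j) g(Z_j) - Tg(Z_i)\Bigr| = o_P(1), \qquad \max_i \Bigl|\nu(i) - \frac{1}{\D(Z_i)}\Bigr| = o_P(1).
\end{align*}
\end{lemma}

\begin{proof}
Assume $\|g\| \leq 1$ and put $N = (n-1)\rho_n$. Given $Z_i$, the variables $A_{ij}g(Z_j)$, $j \neq i$, are i.i.d.\ and lie in $[-1,1]$. They have mean $\rho_n \D(Z_i)\,Tg(Z_i)$ and variance at most $C\rho_n$. For $0<\epsilon\leq 1$, Bernstein's inequality and a union bound give
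\begin{align}
\label{eq:bernstein}
P\Bigl( \max_i \Bigl| \frac1N \sum_j A_{ij} g(Z_j) - \D(Z_i)\,Tg(Z_i) \Bigr| > \epsilon \Bigr) \leq 2n \exp\Bigl(-\frac{N\epsilon^2}{2C+2}\Bigr) \to 0.
\end{align}
The case $g=1$ says that $D_i/N = \D(Z_i)+o_P(1)$ uniformly in $i$. Averaging over $i$ and using Chebyshev's inequality, we get $2|E|/(nN) = \mu\D + o_P(1) = 1+o_P(1)$. Since $\D \geq c$, both claims follow on dividing by $D_i/N$.
\end{proof}

\begin{lemma}[Weighted Law of Large Numbers]
\label{lem:lln}
For every bounded $f$,
\begin{align*}
\frac1m \sum_{k=m+1}^{2m} \nu(\X_k) f(Z_{\X_k}) = \mu f + o_P(1).
\end{align*}
\end{lemma}

\begin{proof}
Put $\theta = c/C$ and $Rg = Tg - \theta\,\mu g$. The kernel $w(z,z')/\D(z) - \theta$ of $R$ is non-negative and has integral $1-\theta$ against $\mu(dz')$, so $\|Rg\| \leq (1-\theta)\|g\|$. Hence $h = \sum_{l \geq 0} R^l(f/\D)$ satisfies $\|h\| \leq \|f\|/(c\theta)$ and
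\begin{align}
\label{eq:poisson}
f/\D = h - Rh = h - Th + \theta\,\mu h.
\end{align}
By the symmetry of $w$, we have $\mu(\D \cdot Th) = \mu(\D h)$. Multiplying (\ref{eq:poisson}) by $\D$ and integrating thus shows that $\theta\,\mu h = \mu f$. Evaluating (\ref{eq:poisson}) at $Z_i$ and applying Lemma \ref{lem:local} with $g=h$, we obtain
\begin{align}
\label{eq:graph}
\nu(i)f(Z_i) - \mu f = h(Z_i) - \sum_j Q(i,j)h(Z_j) + r_i, \qquad \max_i |r_i| = o_P(1).
\end{align}

Let $H_k = h(Z_{\X_k})$ and $\mathcal{F}_k = \sigma(Z_1,\ldots,Z_n,A,\X_0,\ldots,\X_k)$. At $i = \X_k$, the sum in (\ref{eq:graph}) equals $\mathbb{E}[H_{k+1} \mid \mathcal{F}_k]$. Averaging over $k$ gives
\begin{align*}
& \frac1m \sum_{k=m+1}^{2m} \nu(\X_k) f(Z_{\X_k}) - \mu f \\
& \qquad = \frac{H_{m+1} - H_{2m+1}}{m} + \frac1m\sum_{k=m+1}^{2m} \bigl(H_{k+1} - \mathbb{E}[H_{k+1} \mid \mathcal{F}_k]\bigr) + o_P(1).
\end{align*}
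The first term on the right is at most $2\|h\|/m$ in absolute value. The second is an average of martingale differences, which are orthogonal, so its second moment is at most $\|h\|^2/m$. Both terms are $o_P(1)$ because $m \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t \in \mathbb{R}$ and $\epsilon>0$, and let $B_i = \one(|\tilde S_i - S_i^*|>\epsilon)$. Then
\begin{align*}
\one(S_i^* \leq t-\epsilon) - B_i \ \leq \ \one(\tilde S_i \leq t) \ \leq \ \one(S_i^* \leq t+\epsilon) + B_i.
\end{align*}
Multiply by $\nu(\X_{m+i})$ and average over $i$. The terms $B_i$ contribute $o_P(1)$, since $\frac1m\sum_i B_i = o_P(1)$ by (A1) and Markov's inequality, while $\max_j \nu(j) \leq 1/c+o_P(1)$ by Lemma \ref{lem:local}. Lemma \ref{lem:lln} with $f = \one(s_* \leq t \pm \epsilon)$ now yields
\begin{align*}
F(t-\epsilon) - o_P(1) \ \leq \ \widehat F(t) \ \leq \ F(t+\epsilon) + o_P(1).
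\end{align*}
As $\epsilon$ is arbitrary and $F$ is continuous, $\widehat F(t) = F(t)+o_P(1)$ for each $t$.

Given $0<\delta<\min(\alpha,1-\alpha)$, use (A2) to choose $a$ and $b$ with $F(a) = 1-\alpha-\delta$ and $F(b) = 1-\alpha+\delta$. With probability tending to one, $\widehat F(a) < 1-\alpha < \widehat F(b)$. On this event, since $\widehat F$ is non-decreasing,
\begin{align*}
\tilde S' \leq a \quad \Longrightarrow \quad Y' \in \widetilde{C}_m(X') \quad \Longrightarrow \quad \tilde S' \leq b.
\end{align*}
By (A1), $\tilde S'$ converges in distribution to $F$. Consequently,
\begin{align*}
1-\alpha-\delta-o(1) \ \leq \ P\bigl(Y' \in \widetilde{C}_m(X')\bigr) \ \leq \ 1-\alpha+\delta+o(1).
\end{align*}
Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
If $F$ has a density bounded by a constant $K$, as in \citep{lunde}, then $\mu$ and $s_*$ may also vary with $n$. The same proof applies with $t$, $a$ and $b$ depending on $n$, since $|F(t \pm \epsilon)-F(t)| \leq K\epsilon$.
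\end{remark}

\begin{remark}
Lemma \ref{lem:lln} with $f=1$ shows that the average weight tends to one in probability. The theorem therefore remains true when $\widehat F$ is divided by this average. This gives the self-normalized weights of \citet{volz}, which require knowledge of neither $n$ nor $|E|$.
\end{remark}

\section{Proof of Theorem \ref{thm:mixing}}
\label{app:mixing}
We use two textbook facts about simple random walk on a finite connected graph \citep[Chapters 12 and 13]{levin}. Let $1=\lambda_1 \geq \lambda_2 \geq \cdots$ be the eigenvalues of its transition matrix $Q$, let $\lambda_* = \max_{l \geq 2}|\lambda_l|$, and let $\pi$ be its stationary law. First,
\begin{align}
\label{eq:tv}
\|Q^t(i,\cdot)-\pi\|_{TV} \leq \frac{\lambda_*^t}{2\sqrt{\pi(i)}}.
\end{align}
Second, Cheeger's inequality states that $\lambda_2 \leq 1-\Phi^2/2$. Here $\Phi$ is the minimum of $|\partial U|/\min(\operatorname{vol} U,\operatorname{vol} U^c)$ over non-empty proper vertex sets $U$, where $\partial U$ is the set of edges leaving $U$ and $\operatorname{vol} U$ is the sum of the degrees in $U$.

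Bounding $\Phi$ by a union bound over cuts is standard for random graphs; see, for example, \citet{cooper}. To control the negative eigenvalues at the same time, we use another standard device, the bipartite double cover.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Normalize $w$ as in Appendix \ref{app:main} and let $n \geq 4$. Let $\Gamma$ be the graph on $\{1,\ldots,n\} \times \{1,2\}$ that joins $(i,1)$ to $(j,2)$ whenever $A_{ij}=1$. Fix a set $U$ of $k$ vertices of $\Gamma$, where $1 \leq k \leq n$, with $a$ vertices in the first copy and $b$ in the second. The number of ordered pairs $(i,j)$ for which exactly one of $(i,1)$ and $(j,2)$ lies in $U$ is
\begin{align*}
a(n-b)+b(n-a) = nk-2ab \geq nk/2.
\end{align*}
At most $k$ of these have $i=j$. So there are at least $k(n-2)/4 \geq kn/8$ pairs $i<j$ for which $A_{ij}=1$ produces an edge of $\partial U$, and different pairs produce different edges.

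Given the triplets, these $A_{ij}$ are independent with means at least $c\rho_n$. By the Chernoff bound, a sum of independent Bernoulli variables with total mean at least $M$ falls below $M/2$ with probability at most $e^{-M/8}$. There are at most $(2n)^k$ sets of size $k$, and hence
\begin{align*}
P\Bigl( |\partial U| < \frac{c n\rho_n |U|}{16} \text{ for some } U \text{ with } |U| \leq n \Bigr) \leq \sum_{k \geq 1} \bigl(2n e^{-cn\rho_n/64}\bigr)^k \to 0.
\end{align*}
By (\ref{eq:bernstein}) with $g=1$, all degrees lie in $[cn\rho_n/2,\, 2Cn\rho_n]$ with probability tending to one. One side of every cut of $\Gamma$ has at most $n$ vertices. Thus, with probability tending to one, $\Phi(\Gamma) \geq c/(32C)$ and $\min_i \pi(i) \geq c/(4Cn)$. On this event $\Gamma$ is connected, and so is the original graph.

The walk on $\Gamma$ has transition matrix $\left(\begin{smallmatrix} 0 & Q \\ Q & 0 \end{smallmatrix}\right)$, whose eigenvalues are $\pm\lambda_l(Q)$. Its second largest eigenvalue is therefore $\lambda_*(Q)$. Cheeger's inequality for $\Gamma$ and (\ref{eq:tv}) give the claim with $\gamma = 1-\frac12\bigl(c/(32C)\bigr)^2$ and $K = \sqrt{C/c}$.
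\end{proof}

\begin{thebibliography}{99}

\bibitem[Athreya and R\"ollin(2017)]{athreya}
Athreya, S. and R\"ollin, A. (2017). Respondent driven sampling and sparse graph convergence. arXiv:1705.02731.

\bibitem[Barber and Pananjady(2025)]{barber}
Barber, R. F. and Pananjady, A. (2025). Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471.

\bibitem[Boucheron et~al.(2013)]{blm}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chernozhukov et~al.(2018)]{chernozhukov}
Chernozhukov, V., W\"uthrich, K., and Zhu, Y. (2018). Exact and robust conformal inference methods for predictive machine learning with dependent data. In \emph{Conference on Learning Theory}.

\bibitem[Cooper and Frieze(2007)]{cooper}
Cooper, C. and Frieze, A. (2007). The cover time of sparse random graphs. \emph{Random Structures \& Algorithms}, 30.

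\bibitem[Glynn and Ormoneit(2002)]{glynn}
Glynn, P. W. and Ormoneit, D. (2002). Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statistics \& Probability Letters}, 56.

\bibitem[Johndrow and Mattingly(2017)]{johndrow}
Johndrow, J. E. and Mattingly, J. C. (2017). Coupling and decoupling to bound an approximating Markov chain. arXiv:1706.02040.

\bibitem[Levin and Peres(2017)]{levin}
Levin, D. A. and Peres, Y. (2017). \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society.

\bibitem[Lunde(2023)]{lunde}
Lunde, R. (2023). On the validity of conformal prediction for network data under non-uniform sampling. arXiv:2306.07252.

\bibitem[Lunde et~al.(2025)]{llz}
Lunde, R., Levina, E., and Zhu, J. (2025). Conformal prediction for network-assisted regression. \emph{Journal of the American Statistical Association}. arXiv:2302.10095.

\bibitem[Mattingly et~al.(2010)]{mst}
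Mattingly, J. C., Stuart, A. M., and Tretyakov, M. V. (2010). Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM Journal on Numerical Analysis}, 48.

\bibitem[Oliveira et~al.(2022)]{oliveira}
Oliveira, R. I., Orenstein, P., Ramos, T., and Romano, J. V. (2022). Split conformal prediction and non-exchangeable data. arXiv:2203.15885.

\bibitem[Tibshirani et~al.(2019)]{tibshirani}
Tibshirani, R. J., Barber, R. F., Cand\`es, E. J., and Ramdas, A. (2019). Conformal prediction under covariate shift. In \emph{Advances in Neural Information Processing Systems}, 32.

\bibitem[Tran and Vo(2020)]{tran}
Tran, V. C. and Vo, T. P. T. (2020). Estimation of dense stochastic block models visited by random walks. arXiv:2006.08010.

\bibitem[Volz and Heckathorn(2008)]{volz}
Volz, E. and Heckathorn, D. D. (2008). Probability based estimation theory for respondent driven sampling. \emph{Journal of Official Statistics}, 24.

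\bibitem[Vovk et~al.(2005)]{vovk}
Vovk, V., Gammerman, A., and Shafer, G. (2005). \emph{Algorithmic Learning in a Random World}. Springer.

\bibitem[Zhang et~al.(2018)]{zhang}
Zhang, Y., Rohe, K., and Roch, S. (2018). Reducing seed bias in respondent-driven sampling by estimating block transition probabilities. arXiv:1812.01188.

\bibitem[Zheng and Proutiere(2024)]{zheng}
Zheng, F. and Proutiere, A. (2024). Conformal predictions under Markovian data. arXiv:2407.15277.

\end{thebibliography}

\end{document}
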